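# The Landau–Ginzburg virtual class for arbitrary broad states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for Polishchuk and Vaintrob's virtual class that holds for every non-degenerate quasi-homogeneous polynomial, every admissible group, every genus and every state. The main case is that of broad states, which need not be Chern characters of matrix factorizations. For these, the class is read off from the pole at $t=1$ of a series of torsion sheaves. The potential cuts these sheaves out of Koszul homology sheaves that do not depend on it. We deduce a closed formula under a constant rank hypothesis and a pairing rule for broad states in every genus. We also show that Guéré's formula in Chern characters has no analog for loop polynomials.

## 0. Introduction

The quantum singularity theory of Fan, Jarvis, Ruan and Witten attaches invariants to a quasi-homogeneous singularity $W$ and a group $G$ of its symmetries. They are integrals of a virtual class over a moduli space of curves carrying line bundles $\mathcal L_1,\dots,\mathcal L_N$. This class has an analytic construction [FJR] and several algebraic ones [PV, CLL, KL2]. When the line bundles have no sections, it is an Euler class. In general it involves an auxiliary section, which is built from $W$ through non-canonical choices and is hard to handle.

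Guéré [G1] eliminated this section in genus zero for chain polynomials with their maximal group, and later for Hodge integrals [G2]. Two problems are raised in [G1]: higher genus, and the broad states of smaller groups. Later progress has mostly concerned special polynomials. The mirror theorem of [HPSV] treats invertible polynomials with maximal group, and the all-genus Landau–Ginzburg/Calabi–Yau correspondences of [GJR, F] treat Fermat polynomials.

In this paper we eliminate the auxiliary section with no restriction on the polynomial, the group, the genus or the states. Throughout, the virtual class is that of [PV].

### 0.1. Broad states

At a broad marked point, a section of $\mathcal E=\bigoplus_j\mathcal L_j$ has a value. These values form a vector space $V$, of dimension $\nu$, on which $W$ induces a polynomial $\mathbf w$. The states inserted at the marked points give an element $u$ of the Hochschild homology of the matrix factorizations of $\mathbf w$.

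The states of [G1] are Chern characters of factorizations attached to coordinate subspaces. Inserting one of them amounts to twisting the line bundles. Most broad states are not of this kind. For a general cubic in five variables, for instance, they form the third cohomology group of a cubic threefold.

### 0.2. Homology in place of Euler characteristics

Let $d$ be the degree of $W$, and let $p_1,\dots,p_\nu$ be the weights of the coordinates of $V$. Choose general forms $v_1,\dots,v_\nu$ of these degrees on $P=\mathbb P^{\nu-1}$, and set
$$f=\mathbf w(v_1,\dots,v_\nu),\qquad X=\{f=0\}\subset P,\qquad \delta=p_1\cdots p_\nu .$$
The hypersurface $X$ is smooth. In Sect. 2.3 we attach to $u$ a primitive class $\operatorname{res}(u)\in H^{\nu-2}(X)$, which does not involve any curve.

For a family $\pi\colon\mathcal C\to S$ of spin curves, define coherent sheaves on $S\times P$ by
$$\mathcal H_{i,m}=\operatorname{Tor}_i^{\mathbb C[V]}\Big(\operatorname{Sym}(R\pi_*\mathcal E)^\vee,\ \bigoplus_{k\ge0}\mathcal O_P(k)\Big)_m ,$$
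where $m$ is the weight. They describe the sections of $\mathcal E$ whose values at the broad points are prescribed up to scaling. They depend on the weights but not on the potential. The potential enters through the torsion subsheaves
$$\mathcal T_{i,m}=\ker\big(f\colon\mathcal H_{i,m}\to\mathcal H_{i,m}(d)\big),$$
which we regard as sheaves on $S\times X$.

**Theorem 0.1** (see Theorem 3.3). *For every Landau–Ginzburg orbifold $(W,G)$, in every genus, and for all states with at least one broad entry,*
$$c_{\rm vir}(u)=\frac{1}{\delta\,\operatorname{Td}(R\pi_*\mathcal E)}\ \lim_{t\to1}\ (1-t)\sum_{i,m}(-1)^i\,t^{m-di}\int_X\operatorname{Ch}(\mathcal T_{i,m})\operatorname{res}(u).$$
*The series is a rational function with at most a simple pole at $t=1$.*

### 0.3. Applications

When the direct images have constant rank and $W$ is homogeneous, the series can be summed (Proposition 4.1). The answer is a limit of Guéré's characteristic classes, multiplied by the cylinder map of a family of linear subspaces of $X$. Without any rank hypothesis we obtain the following.

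**Corollary 0.2** (see Corollary 4.4). *Let $W$ be homogeneous of degree $d$ in $N\ge3$ variables, and let $G=\mu_d$. Consider the virtual class with $b\le d+1$ broad entries and any narrow entries, in any genus. It vanishes if $b$ is odd. If $b$ is even, it depends on the broad entries only through products of their pairings.*

The formula of [G1] uses only the classes of the $R\pi_*\mathcal L_j$ in K-theory. We prove that these classes do not determine the virtual class of the loop polynomial $x^4y+xy^4$, even in genus zero with narrow entries (Proposition 4.3). Finer data, such as individual homology sheaves, are therefore needed.

Our formula falls short of [G1] in one respect. It does not express the virtual class in tautological classes, and we do not derive a mirror theorem from it.

### 0.4. Related work

Computing the class from symmetric powers in K-theory goes back to Chiodo [C1], and the limit $t\to1$ is Guéré's. The passage from $\mathbf w$ to a projective hypersurface follows Orlov [O]; see also [CIR]. Chang, Kiem and Li [CKL] used the blow-up of $\{\mathbf w=0\}$ to write the theory of [KL2] as an integral transform. Their kernel is a cycle localized by the auxiliary section. Proposition 3.2 is an analog of their result for [PV], and its proof resembles the inductive structure of Shioda and Katsura [SK]. Our main step is to evaluate the kernel.

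Cosection localization in K-theory is due to Kiem and Li [KL1]. The independence of the auxiliary section is in the spirit of Siebert's formula [S]. Hilbert series were used in a similar way for Hochster's theta invariant in [MPSW].

### 0.5. Structure of the paper

Sect. 1 fixes notations. Sect. 2 recalls the virtual class and defines $\operatorname{res}(u)$. Sect. 3 proves the formula, and Sect. 4 contains the applications.

## 1. Quantum singularity theory

### 1.1. Conventions and notations

We work over $\mathbb C$, and cohomology has complex coefficients. The symbol $\int_X$ denotes push-forward along $S\times X\to S$, and pull-backs along projections are omitted. For a vector bundle $E$ we use Guéré's class
$$\mathfrak c_t(E)=\operatorname{Ch}(\lambda_{-t}E^\vee)\operatorname{Td}(E),\qquad \lambda_tE=\sum_k t^k\,{\textstyle\bigwedge^k}E .$$
It satisfies $\mathfrak c_1(E)=c_{\rm top}(E)$.

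### 1.2. State space

Let $W(x_1,\dots,x_N)$ be a non-degenerate quasi-homogeneous polynomial of degree $d$, with positive integer weights $w_j$. Let $G$ be a finite group of diagonal symmetries of $W$ containing $\mathfrak j=(e^{2\pi \mathrm i w_j/d})_j$.

For an isolated singularity $F$, write $H(F)$ for its Jacobian ring multiplied by the volume form. The state space is $\bigoplus_{\gamma\in G}H(W_\gamma)^G$, where $W_\gamma$ is the restriction of $W$ to the fixed space $(\mathbb C^N)^\gamma$. The sector $\gamma$ is narrow if this space is zero, and broad otherwise.

Fix a type $(\gamma(1),\dots,\gamma(n))\in G^n$ and put
$$V=\prod_{k=1}^n(\mathbb C^N)^{\gamma(k)},\qquad \mathbf w=\sum_{k=1}^n W_{\gamma(k)} .$$
Denote the coordinates of $V$ by $z_1,\dots,z_\nu$ and their weights by $p_1,\dots,p_\nu$. The polynomial $\mathbf w$ has degree $d$ and an isolated singularity. The group $\mu_d$ acts on $V$ through the weights. Every tensor product of states of the given type lies in $H(\mathbf w)^{\mu_d}$, and we compute the virtual class on this whole space.

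### 1.3. Moduli space

Let $S$ be a smooth projective variety with a morphism to the stack of rigidified spin curves of genus $g$ and the given type [PV, Sect. 3]. This stack has a finite cover by such varieties, so it suffices to compute on $S$. The rigidification gives an evaluation morphism
$$\operatorname{ev}\colon R\pi_*\mathcal E\to V\otimes\mathcal O_S .$$

A *presentation* consists of a complex of vector bundles $\beta\colon A\to B$ representing $R\pi_*\mathcal E$ and a surjection $Z\colon A\to V\otimes\mathcal O_S$ representing $\operatorname{ev}$. Both are compatible with the decomposition over $j$. The Koszul algebra of the presentation is
$$K=\operatorname{Sym}A^\vee\otimes{\textstyle\bigwedge} B^\vee=\bigoplus_{i,m}K_{i,m}.$$
Here $i$ is the exterior degree and $m$ is the weight, with $A_j^\vee$ and $B_j^\vee$ in weight $w_j$. Contraction with $\beta$ is a differential $\partial$ which lowers $i$ by one and preserves $m$.

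The map $Z$ makes $K$ a graded algebra over $\mathcal O_S\otimes\mathbb C[V]$, locally free as a module. Thus $K$ is a flat model of the derived symmetric algebra $\operatorname{Sym}(R\pi_*\mathcal E)^\vee$ over $\mathbb C[V]$. In particular, for a $\mathbb C[V]$-module $M$, the homology of $K\otimes_{\mathbb C[V]}M$ may be computed with any presentation.

## 2. Virtual class from matrix factorizations

### 2.1. Hochschild homology

For $T$ smooth and projective, let $\mathcal P(T)$ be the derived dg-category of two-periodic complexes of quasi-coherent sheaves with coherent cohomology. It is Morita equivalent to the two-periodic version of $D^b(T)$. We use three standard facts.

**(H1)** We have $HH_*(\mathrm{MF}(V,\mathbf w))=H(\mathbf w)$, compatibly with the action of $\mu_d$; see [D] and [PV, Sect. 2]. We also have $HH_*(\mathcal P(T))=H^*(T)$, normalized so that the class of a sheaf is its Chern character.

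**(H2)** Quasi-isomorphic dg-functors induce the same map on $HH_*$. This map is additive in short exact sequences of dg-functors [K].

**(H3)** The Fourier–Mukai functor with kernel $\mathcal K\in D^b(T'\times T)$ induces $x\mapsto\int_T\operatorname{Ch}(\mathcal K)\operatorname{Td}(T)\,x$; see [MS].

We also use an elementary observation.

**(A)** Let $U$ be a locally free factorization, possibly of infinite rank, of a non-zero-divisor $F$. Then $U/FU$ is acyclic.

Indeed, the differential $D$ of $U$ is injective. If $Dx=Fy=D^2y$, then $x=Dy$.

### 2.2. Polishchuk and Vaintrob's factorization

In [PV, Sect. 4.2] (see also [CKL, Sect. 2.3]), a presentation is constructed together with a section $\alpha\in H^0(S,K_{1,d})$ such that

1. $\partial\alpha=\mathbf w$;
2. viewed as sections of $B^\vee$ and $B$ over the total space of $A$, the sections $\alpha$ and $\beta$ have no common zero outside the zero section.

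We need nothing else about $\alpha$. The pair $\mathbf{PV}=(K,\partial-\alpha\wedge\cdot)$ is a factorization of $-\mathbf w$. It defines a functor
$$\Phi\colon \mathrm{MF}(V,\mathbf w)\to\mathcal P(S),\qquad \Phi(U)=U\otimes_{\mathbb C[V]}\mathbf{PV}.$$
The virtual class of [PV, Sect. 5], in the form and normalization of [G1, Sects. 2.3 and 2.5], is
$$c_{\rm vir}(u)=\frac{\Phi_*(u)}{\operatorname{Td}(R\pi_*\mathcal E)}.\tag{1}$$

### 2.3. From states to primitive classes

Assume $\nu\ge1$. Let $v_k\in\mathbb C[y_1,\dots,y_\nu]$ be a general form of degree $p_k$. These forms have no common zero except the origin, so $v\colon\mathbb C^\nu\to V$ is finite of degree $\delta=p_1\cdots p_\nu$.

For $y\ne0$, the value $v(y)$ is a surjective linear function of the coefficients of $v$. Moreover $\{\mathbf w=0\}$ is smooth away from the origin. By generic smoothness, $f=\mathbf w(v)$ therefore defines a smooth hypersurface
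$$\iota\colon X\hookrightarrow P=\mathbb P^{\nu-1},$$
which is empty when $\nu=1$. If all weights equal $1$, we take $v_k=y_k$. Let $h$ be the hyperplane class.

Put
$$\mathcal R=\bigoplus_{m\ge0}\mathcal O_P(m),\qquad \mathcal M=\bigoplus_{m\ge0}\mathcal O_X(m).$$
These are graded $\mathbb C[V]$-algebras through $z_k\mapsto v_k$, and $\mathbf w$ acts by zero on $\mathcal M$. Define
$$\Xi\colon\mathrm{MF}(V,\mathbf w)\to\mathcal P(X),\qquad\Xi(U)=U\otimes_{\mathbb C[V]}\mathcal M .$$
The partial derivatives of $\mathbf w$ act on $U$ by null-homotopic maps. Hence the cohomology of $\Xi(U)$ is a finite $\mathcal M$-module supported on the zero section of $\operatorname{Spec}\mathcal M$, so it is coherent on $X$.

**Definition 2.1.** For $u\in H(\mathbf w)$, set $\operatorname{res}(u)=\Xi_*(u)\in H^*(X)$.

**Lemma 2.2.** *We have $h\cdot\operatorname{res}(u)=0$ and $\iota_*\operatorname{res}(u)=0$.*

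*Proof.* We may assume $X\neq\emptyset$. Let $\varepsilon\colon H(\mathbf w)\to\mathbb C$ be induced by restriction to the origin. Applying (H2) and (H3) to
$$0\to\mathcal M\otimes\mathcal O_X(1)\to\mathcal M\to\mathcal O_X\to0$$
gives $(1-e^h)\operatorname{res}(u)=\varepsilon(u)\cdot 1$. The left side has no component of degree zero. Hence $\varepsilon=0$ and $h\cdot\operatorname{res}(u)=0$.

It follows that $\iota_*\operatorname{res}(u)$ is $\int_X\operatorname{res}(u)$ times the class of a point. Since $\operatorname{Td}(X)$ is a series in $h$ with constant term $1$, this number equals $\int_Xe^{lh}\operatorname{Td}(X)\operatorname{res}(u)$ for every $l$. For large $l$, it is thus the value on $u$ of the map induced by
$$U\longmapsto R\Gamma(X,\Xi(U)(l))\simeq U\otimes_{\mathbb C[V]}(\mathbb C[y]/f)_{\ge l}.$$
The complex $U\otimes\mathbb C[y]/f$ is acyclic by (A). The quotient of $\mathbb C[y]/f$ by its part of degree at least $l$ is an iterated extension of copies of $\mathbb C$. By (H2), our number is a multiple of $\varepsilon(u)$, so it vanishes. ∎

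By the Lefschetz theorem, $\operatorname{res}(u)$ lies in $H^{\nu-2}(X)$.

## 3. Koszul homology

We first compute the K-theory class of a two-periodic Koszul complex from one of its two differentials. We then factor $\Phi_*$ through $X$, which brings arbitrary states into that situation.

### 3.1. Computation of cohomology

Let $T$ be smooth and projective. Let $R=\bigoplus_{m\ge0}R_m$ be a graded $\mathcal O_T$-algebra of finite type with $R_0=\mathcal O_T$, and let $B$ be a vector bundle graded by positive weights. Let $L=R\otimes\bigwedge B^\vee$ carry the Koszul differential $\partial$ of a weight-preserving map $\beta\colon B^\vee\to R$. Write $H_{i,m}$ for its homology sheaves.

**Lemma 3.1.** *Let $\alpha\in H^0(T,L_{1,d})$ satisfy $\partial\alpha=0$. Assume that $\alpha$ and $\beta$ have no common zero on $\operatorname{Spec}R$ outside the zero section. Then $(L,\partial-\alpha\wedge\cdot)$ is the folding of a complex with bounded coherent cohomology. The series*
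$$Q(t)=\sum_{i,m}(-1)^it^{m-di}[H_{i,m}]$$
*is a Laurent polynomial over $K_0(T)$, and the class of that complex is $Q(1)$.*

*Proof.* Multiplication by $\alpha$ is a differential $H_{i,m}\to H_{i+1,m+d}$. Its homology $E=\bigoplus E_{i,m}$ is a finite graded $R$-module. We claim that $E$ is supported on the zero section.

Localize at a point outside the zero section. If $\beta$ does not vanish there, then $(L,\partial)$ is acyclic. Otherwise $\alpha$ does not vanish, so it is part of a basis of $B^\vee$ over the local ring. Since $\partial\alpha=0$, we have $L=L'\otimes\bigwedge[\alpha]$ as differential algebras, where $L'$ is the Koszul algebra on the other basis elements. Multiplication by $\alpha$ is exact on $H(L')\otimes\bigwedge[\alpha]$. This proves the claim, so only finitely many $E_{i,m}$ are non-zero.

Multiplication by $\alpha$ preserves $m-di$, and $i$ is bounded. Taking Euler characteristics for each value of $m-di$ gives
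$$Q(t)=\sum_{i,m}(-1)^it^{m-di}[E_{i,m}],$$
which is a Laurent polynomial.

Now place $L_{i,m}$ in cohomological degree $2\lfloor m/d\rfloor-i$. Both $\partial$ and $\alpha$ have degree one, and each degree contains finitely many $L_{i,m}$. The filtration by $\lfloor m/d\rfloor$ is therefore finite in each degree, so its spectral sequence converges. Its first page is $H$ and its second page is $E$. Hence the cohomology is bounded and coherent, with class $\sum(-1)^i[E_{i,m}]=Q(1)$. ∎

The lemma applies on $T=S\times X$ to
$$\mathcal K=\mathbf{PV}\otimes_{\mathbb C[V]}\mathcal M .$$
Indeed, $\partial\alpha=\mathbf w$ vanishes there. The spectrum in question is $\operatorname{Tot}(A)\times_V\operatorname{Tot}\mathcal O_X(-1)$. At a common zero of $\alpha$ and $\beta$, the component in $A$ is zero by property 2. The other component then maps to $0\in V$, so it is zero too, because the $v_k$ have no common zero on $P$.

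### 3.2. Factorization through the hypersurface

**Proposition 3.2.** *For $\nu\ge1$ and $u\in H(\mathbf w)^{\mu_d}$,*
$$\Phi_*(u)=-\frac1{d\,\delta}\int_X\operatorname{Ch}(\mathcal K)\operatorname{res}(u).$$

*Proof.* Let $\mathcal A=\mathcal R\otimes_{\mathcal O_P}\mathcal R$, with its two actions of $\mathbb C[V]$. For $U\in\mathrm{MF}(V,\mathbf w)$, consider
$$\mathcal F(U)=U\otimes_{\mathbb C[V]}\mathcal A\otimes_{\mathbb C[V]}\mathbf{PV}$$
on $S\times P$. It is a locally free factorization of $F=\mathbf w\otimes1-1\otimes\mathbf w$.

Choose a local generator of $\mathcal O_P(1)$, and call it $e$ in the first factor of $\mathcal A$ and $e'$ in the second. Then $\mathcal A=\mathcal O_P[e,e']$ locally. If $\bar f$ is the corresponding local equation of $X$, then
$$F=\bar f\cdot(e^d-e'^d)=\bar f\prod_{\zeta\in\mu_d}(e-\zeta e').$$
Thus the ideal $(F)$ is the product of the invertible ideals
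$$I=(\bar f)\simeq\mathcal A\otimes\mathcal O_P(-d),\qquad I_\zeta=(e-\zeta e')\simeq\mathcal A\otimes\mathcal O_P(1).$$
Filtering by the partial products, starting with $I$, gives a filtration of $\mathcal A/F$. Its quotients are $\mathcal A/I$ and, for each $\zeta$, a twist $(\mathcal A/I_\zeta)\otimes\mathcal O_P(l_\zeta)$.

Push $\mathcal F(U)/F$ forward to $S$ with the Čech complex of the standard cover of $P$. This dg-functor of $U$ has acyclic values by (A), and it inherits the filtration. We compute the map induced by each quotient.

*The quotient for $I$.* Here $\mathcal A/I=\mathcal M\otimes_{\mathcal O_X}\mathcal M$, so the functor is
$$U\longmapsto R\mathrm{pr}_{S*}\big(\Xi(U)\otimes\mathcal K\big).$$
The terms are flat over a smooth variety, so this is the derived tensor product. By (H3) and Lemma 2.2, the functor sends $u$ to $\int_X\operatorname{Ch}(\mathcal K)\operatorname{res}(u)$.

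*The quotient for $I_\zeta$.* Here $\mathcal A/I_\zeta\simeq\mathcal R$, and the two actions of $\mathbb C[V]$ differ by the automorphism $\zeta$. The functor is
$$U\longmapsto \zeta^*U\otimes_{\mathbb C[V]}R\Gamma\big(P,\mathcal R\otimes\mathcal O_P(l_\zeta)\big)\otimes_{\mathbb C[V]}\mathbf{PV}.$$
The middle factor is the direct image of a line bundle under $\operatorname{Tot}\mathcal O_P(-1)\to V$. This map is proper and generically finite of degree $\delta$. The middle factor is therefore quasi-isomorphic to a bounded complex of finite free $\mathbb C[V]$-modules of alternating rank $\delta$. We may substitute this complex, since the outer factors are flat. By (H2), the functor sends $u$ to $\delta\,\Phi_*(\zeta^*u)=\delta\,\Phi_*(u)$.

By (H2), these $d+1$ contributions add up to zero. ∎

### 3.3. Explicit formula for the virtual class

For $\nu\ge1$, put $K_P=K\otimes_{\mathbb C[V]}\mathcal R$, with the differential $\partial$ alone. Its part of weight $m$ is a bounded complex of vector bundles on $S\times P$. The homology sheaves of this complex are the $\mathcal H_{i,m}$ of the introduction, and $\mathcal T_{i,m}\subset\mathcal H_{i,m}$ is the kernel of $f$.

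**Theorem 3.3.** *Consider any $(W,G)$, any genus and any type.*

*(a) If $\nu=0$, then*
$$c_{\rm vir}=\frac1{\operatorname{Td}(R\pi_*\mathcal E)}\lim_{t\to1}\sum_{i,m}(-1)^it^{m-di}\operatorname{Ch}H_{i,m}(K,\partial),$$
*and the series is a Laurent polynomial.*

*(b) If $\nu\ge1$ and $u\in H(\mathbf w)^{\mu_d}$, set*
$$\mathbf F_u(t)=\sum_{i,m}(-1)^it^{m-di}\int_X\operatorname{Ch}(\mathcal T_{i,m})\operatorname{res}(u).$$
*Then $(1-t^{-d})\mathbf F_u(t)$ is a Laurent polynomial, and*
$$c_{\rm vir}(u)=\frac{1}{\delta\operatorname{Td}(R\pi_*\mathcal E)}\lim_{t\to1}(1-t)\,\mathbf F_u(t).\tag2$$
*Equivalently, for every sufficiently large $k_0$,*
$$c_{\rm vir}(u)=\frac{1}{d\,\delta\operatorname{Td}(R\pi_*\mathcal E)}\sum_{k=k_0}^{k_0+d-1}\sum_i(-1)^i\int_X\operatorname{Ch}(\mathcal T_{i,k+di})\operatorname{res}(u).\tag3$$

*Proof.* Part (a) is Lemma 3.1 for $L=K$, combined with (1).

For (b), let $\mathcal H^X_{i,m}$ be the $\partial$-homology of $K\otimes_{\mathbb C[V]}\mathcal M$, which is the restriction of $K_P$ to $S\times X$. By Lemma 3.1,
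$$Q(t)=\sum_{i,m}(-1)^it^{m-di}[\mathcal H^X_{i,m}]$$
is a Laurent polynomial with $Q(1)=[\mathcal K]$.

The long exact sequence of multiplication by $f$ on $K_P$ gives
$$0\to\iota^*\mathcal H_{i,m}\to\mathcal H^X_{i,m}\to\mathcal T_{i-1,m}(-d)\to0 .$$
We also have $[\iota^*\mathcal H_{i,m}]=[L\iota^*\mathcal H_{i,m}]+[\mathcal T_{i,m}(-d)]$ in $K_0(S\times X)$. Hence
$$Q(t)=\sum_{i,m}(-1)^it^{m-di}\Big([L\iota^*\mathcal H_{i,m}]+(1-t^{-d})\,[\mathcal T_{i,m}(-d)]\Big).$$

Take Chern characters and integrate against $\operatorname{res}(u)$. The terms restricted from $S\times P$ vanish by the projection formula, since $\iota_*\operatorname{res}(u)=0$. The twist by $\mathcal O(-d)$ has no effect, since $h\cdot\operatorname{res}(u)=0$. Therefore
$$\int_X\operatorname{Ch}Q(t)\cdot\operatorname{res}(u)=(1-t^{-d})\,\mathbf F_u(t).$$
The left side is a Laurent polynomial. By Proposition 3.2, its value at $t=1$ is $-d\,\delta\,\Phi_*(u)$. Since $(1-t^{-d})/(1-t)$ tends to $-d$, we obtain (2).

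Finally, the coefficients of $\mathbf F_u$ are eventually periodic with period $d$. The limit of $(1-t)\mathbf F_u(t)$ is their mean over a period, which gives (3). ∎

## 4. Computing the virtual class

### 4.1. Direct images of constant rank

Suppose that the sheaves $R^0\pi_*\mathcal L_j$ and $R^1\pi_*\mathcal L_j$ are locally free on $S$, and that $\operatorname{ev}$ has constant rank on $R^0\pi_*\mathcal E$. Let $\mathcal N$ be its kernel and $\Lambda$ its image. Property 1 of Sect. 2.2 shows that $\mathbf w$ vanishes on $\Lambda$. When all weights equal $1$, we thus have $\mathbb P\Lambda\subset S\times X$, and we define the cylinder class
$$\operatorname{Cyl}(u)=\int_{\mathbb P\Lambda/S}\operatorname{res}(u)\in H^*(S).$$

**Proposition 4.1.** *Under these hypotheses, the following hold in every genus.*

*(a) If $\nu=0$, then*
$$c_{\rm vir}=\lim_{t\to1}\prod_j\frac{\mathfrak c_{t^{w_j-d}}(R^1\pi_*\mathcal L_j)}{\mathfrak c_{t^{w_j}}(R^0\pi_*\mathcal L_j)} .$$

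*(b) If $\nu\ge1$ and all weights equal $1$, then*
$$c_{\rm vir}(u)=\lim_{t\to1}\ \operatorname{Cyl}(u)\,\frac{\mathfrak c_{t^{1-d}}(R^1\pi_*\mathcal E)}{\mathfrak c_t(\mathcal N)} .$$

Part (a) is a form of the Euler class axiom of [FJR]. Part (b) extends it to arbitrary broad states.

*Proof.* In (a) we have $H_i(K)=\operatorname{Sym}(R^0\pi_*\mathcal E)^\vee\otimes\bigwedge^i(R^1\pi_*\mathcal E)^\vee$. Summing the series of Theorem 3.3(a) gives the result.

For (b), filter the complex $[B^\vee\to A^\vee]$ by the subcomplexes
$$[(R^1\pi_*\mathcal E)^\vee\to0]\subset[B^\vee\to(A/\mathcal N)^\vee].$$
This filtration splits locally on $S$, compatibly with the map $V^\vee\to(A/\mathcal N)^\vee$. The induced filtration of $K_P$ also splits locally, so it commutes with taking homology and with taking the kernel of $f$. Its associated graded complex is quasi-isomorphic to
$$\operatorname{Sym}\mathcal N^\vee\otimes{\textstyle\bigwedge}(R^1\pi_*\mathcal E)^\vee\otimes\big(\operatorname{Sym}\Lambda^\vee\otimes^L_{\mathbb C[V]}\mathcal R\big).$$

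In weight $m$, the last factor has terms $\bigwedge^i(V/\Lambda)^\vee\otimes\mathcal O_P(m-i)$ for $0\le i\le m$. It is a truncation of the Koszul resolution of $\mathcal O_{\mathbb P\Lambda}(m)$. Its homology in degree $m$ is a subsheaf of a vector bundle, so it has no $f$-torsion. For $m\ge1$, the only other homology is $\mathcal O_{\mathbb P\Lambda}(m)$ in degree zero, which is killed by $f$. Hence
$$\sum_{i,m}(-1)^it^{m-di}[\mathcal T_{i,m}]=\frac{\lambda_{-t^{1-d}}(R^1\pi_*\mathcal E)^\vee}{\lambda_{-t}\,\mathcal N^\vee}\sum_{m\ge1}t^m[\mathcal O_{\mathbb P\Lambda}(m)].$$

Apply Grothendieck–Riemann–Roch to $\mathbb P\Lambda\subset S\times X$. Since $h\cdot\operatorname{res}(u)=0$, it gives
$$\int_X\operatorname{Ch}(\mathcal O_{\mathbb P\Lambda}(m))\operatorname{res}(u)=\operatorname{Td}(\Lambda)\operatorname{Cyl}(u).$$
Now use (2) and the equality $[R\pi_*\mathcal E]=[\mathcal N]+[\Lambda]-[R^1\pi_*\mathcal E]$. ∎

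**Example 4.2.** Let $W$ be homogeneous of degree $d\ge3$, let $G=\mu_d$, and take genus zero and type $(1,1,1,\mathfrak j^2)$. All the $\mathcal L_j$ equal one line bundle. Its direct image on the coarse curve has degree $0$ if the curve is smooth. If the curve is singular, the node is narrow and the degrees are $0$ and $-1$.

So $h^0=1$ and $h^1=0$ everywhere. By the residue theorem, the three values of the section define a point $\ell$ of the Fermat curve of degree $d$. Then $\Lambda=\ell\otimes\mathbb C^N$ and $\mathcal N=0$, and $c_{\rm vir}(u)=\operatorname{Cyl}(u)$ for all three broad entries.

### 4.2. Loop polynomials

**Proposition 4.3.** *Let $W=x^4y+xy^4$, with its maximal group. There are two families of genus-zero spin curves with narrow markings, over the same base, which have the same classes $[R\pi_*\mathcal L_1]$ and $[R\pi_*\mathcal L_2]$ in K-theory and different virtual classes.*

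*Proof.* The weights are $(1,1)$ and $d=5$. The group is cyclic of order $15$. Write $[k]$ for the element with phases $(k,-4k)/15$, so that $\mathfrak j=[3]$. On a smooth rational component with $n$ special points, the coarse direct image of $\mathcal L_j$ has degree $(n-2)/5$ minus the sum of the phases, taken in $[0,1)$.

Take a family of type $([14],[4],[1],[2])$ over a curve $S$ dominating $\overline{\mathcal M}_{0,4}$. On smooth fibers, $\mathcal L_1$ and $\mathcal L_2$ have degrees $-1$ and $-2$. On singular fibers the degrees are as follows.

| Partition of the markings | Node | $\mathcal L_1$ | $\mathcal L_2$ |
|---|---|---|---|
| $\{14,4\},\{1,2\}$ | broad | $(-1,0)$ | $(-1,-1)$ |
| $\{14,1\},\{4,2\}$ | narrow | $(-1,-1)$ | $(-1,-2)$ |
| $\{14,2\},\{4,1\}$ | narrow | $(-1,-1)$ | $(-1,-2)$ |

No fiber has a non-zero section. Thus $R\pi_*\mathcal L_1=0$, the sheaf $E=R^1\pi_*\mathcal L_2$ is a line bundle, and $c_{\rm vir}=c_1(E)$.

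Put $b(k)=B_2(k/15)/2$, where $B_2$ is the second Bernoulli polynomial. By Chiodo's formula [C2, Theorem 1.1.1], the degree of $\operatorname{Ch}_1(R\pi_*\mathcal L_2)$, divided by the degree of $S\to\overline{\mathcal M}_{0,4}$, is
$$b(3)-\big(b(4)+b(14)+b(11)+b(7)\big)+\big(b(0)+b(3)+b(7)\big)=\tfrac1{15}.$$
Hence $c_1(E)\neq0$.

After a finite base change, glue a constant curve of type $([1],[1],[1])$ at the first marking and one of type $([11],[11],[11])$ at the second. The degrees of $(\mathcal L_1,\mathcal L_2)$ on these tails are $(0,-2)$ and $(-2,0)$. Both new nodes are narrow, so each $R^0\pi_*\mathcal L_j$ and each $R^1\pi_*\mathcal L_j$ gains one trivial summand. The classes in K-theory are unchanged. However, Proposition 4.1(a) now gives
$$c_{\rm vir}=\lim_{t\to1}\Big(\frac{1-t^{-4}}{1-t}\Big)^2\mathfrak c_{t^{-4}}(E)=16\,c_1(E).\qquad∎$$

### 4.3. A pairing rule in every genus

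Let $W$ be homogeneous of degree $d$ in $N$ variables, and let $G=\mu_d$. Suppose there are $b\ge1$ broad markings, so that $V=(\mathbb C^N)^b$. Consider the locus
$$\Sigma=\Big\{[x(1):\dots:x(b)]\ \Big|\ \sum_k x(k)^d=0\ \text{ in }\operatorname{Sym}^d\mathbb C^N\Big\}\subset X .$$
It does not depend on $W$.

**Corollary 4.4.** *In every genus, $c_{\rm vir}(u)$ depends only on the restriction of $\operatorname{res}(u)$ to $\Sigma$. If $N\ge3$ and $b\le d+1$, there are classes $C_\sigma\in H^*(S)$ such that, for all broad states $u_1,\dots,u_b$,*
$$c_{\rm vir}(u_1\otimes\dots\otimes u_b)=\sum_\sigma C_\sigma\prod_{\{k<l\}\in\sigma}\langle u_k,u_l\rangle .$$
*Here $\sigma$ runs over the perfect matchings of $\{1,\dots,b\}$.*

*Proof.* All the $\mathcal L_j$ are equal, so we may compute $\mathcal H_{i,m}$ from a presentation of the form $[A_1\to B_1]\otimes\mathbb C^N$. The sheaves $\mathcal H_{i,m}$ are then $GL_N$-equivariant. Since $GL_N$ is connected, each of their associated subvarieties is invariant.

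The support of $\mathcal T_{i,m}$ is the union of the associated subvarieties on which $f=\sum_kW(x(k))$ vanishes. The translates of $W$ span all forms of degree $d$, because these forms make up an irreducible representation. Hence the support lies in $S\times\Sigma$. The class $\operatorname{Ch}(\mathcal T_{i,m})$ then comes from cohomology with support in $S\times\Sigma$, and (3) gives the first assertion.

Now let $N\ge3$ and $b\le d+1$. The $d$-th powers of at most $d+1$ pairwise non-proportional non-zero vectors are linearly independent. At a point of $\Sigma$, the non-zero $x(k)$ therefore fall into groups of proportional vectors, and the $d$-th powers add up to zero within each group. A group has some size $r\ge2$ and varies in dimension
$$N+r-2=\frac{rN}2-\frac{(r-2)(N-2)}2 .$$
So every component of $\Sigma$ has dimension at most $bN/2-1$. Equality holds only for the linear spaces $\mathbb P\Lambda$ given by a perfect matching and equations $x(l)=\xi_{kl}\,x(k)$ with $\xi_{kl}^d=-1$.

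The class $\operatorname{res}(u)$ has degree $bN-2$. Its restriction to $\Sigma$ is therefore determined by the numbers $\int_{\mathbb P\Lambda}\operatorname{res}(u)$. We have
$$R\Gamma(\mathbb P\Lambda,\Xi(U))=U\otimes_{\mathbb C[V]}\mathbb C[\Lambda].$$
By (H3) and Lemma 2.2, each of these numbers is thus the value on $u$ of the map induced by restriction to $\Lambda$. Restriction to the graph $x(l)=\xi_{kl}\,x(k)$ is the functor that defines the pairing in [PV], and on $\mu_d$-invariant states the choice of $\xi_{kl}$ is immaterial. The number is therefore $\pm\prod\langle u_k,u_l\rangle$. ∎

For Gromov–Witten invariants of complete intersections, rules of this type are obtained from monodromy [ABPZ]. The proof above does not deform $W$.

## References

[ABPZ] H. Argüz, P. Bousseau, R. Pandharipande, D. Zvonkine, *Gromov–Witten theory of complete intersections via nodal invariants*, J. Topol. 16 (2023).

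[C1] A. Chiodo, *The Witten top Chern class via K-theory*, J. Algebraic Geom. 15 (2006).

[C2] A. Chiodo, *Towards an enumerative geometry of the moduli space of twisted curves and r-th roots*, Compos. Math. 144 (2008).

[CIR] A. Chiodo, H. Iritani, Y. Ruan, *Landau–Ginzburg/Calabi–Yau correspondence, global mirror symmetry and Orlov equivalence*, arXiv:1201.0813.

[CKL] H.-L. Chang, Y.-H. Kiem, J. Li, *Algebraic virtual cycles for quantum singularity theories*, arXiv:1806.00216.

[CLL] H.-L. Chang, J. Li, W.-P. Li, *Witten's top Chern class via cosection localization*, Invent. Math. 200 (2015).

[D] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).

[F] *The all-genus LG/CY correspondence for Fermat hypersurfaces and diagonal quotients*, arXiv:2612.35375.

[FJR] H. Fan, T. Jarvis, Y. Ruan, *The Witten equation, mirror symmetry, and quantum singularity theory*, Ann. of Math. 178 (2013).

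[G1] J. Guéré, *A Landau–Ginzburg mirror theorem without concavity*, arXiv:1307.5070.

[G2] J. Guéré, *Hodge integrals in FJRW theory*, arXiv:1509.07047.

[GJR] S. Guo, F. Janda, Y. Ruan, *All genus Landau–Ginzburg/Calabi–Yau correspondence for quintic 3-folds*, arXiv:2612.38690.

[HPSV] W. He, A. Polishchuk, Y. Shen, A. Vaintrob, *A Landau–Ginzburg mirror theorem via matrix factorizations*, J. Reine Angew. Math. 794 (2023).

[K] B. Keller, *Invariance and localization for cyclic homology of DG algebras*, J. Pure Appl. Algebra 123 (1998).

[KL1] Y.-H. Kiem, J. Li, *Localizing virtual structure sheaves by cosections*, arXiv:1705.09458.

[KL2] Y.-H. Kiem, J. Li, *Quantum singularity theory via cosection localization*, arXiv:1806.00116.

[MPSW] W. F. Moore, G. Piepmeyer, S. Spiroff, M. Walker, *Hochster's theta invariant and the Hodge–Riemann bilinear relations*, Adv. Math. 226 (2011).

[MS] E. Macrì, P. Stellari, *Infinitesimal derived Torelli theorem for K3 surfaces*, Int. Math. Res. Not. (2009).

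[O] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Progr. Math. 270 (2009).

[PV] A. Polishchuk, A. Vaintrob, *Matrix factorizations and cohomological field theories*, arXiv:1105.2903.

[S] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in *Frobenius manifolds*, Vieweg (2004).

[SK] T. Shioda, T. Katsura, *On Fermat varieties*, Tôhoku Math. J. 31 (1979).
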